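\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dimh}{\dim_{\mathrm H}}

\begin{document}

\title{Covering invariant sets of toral endomorphisms with tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integer matrices $A$ for which every proper closed $A$-invariant subset of the $d$-torus is tube-null. For each $k$, we also determine when all such sets split into finitely many parts, each having a $k$-dimensional projection of Hausdorff dimension less than $k$. Both answers depend only on the Jordan form of $A$, and the case of scalar matrices is a theorem of Py\"or\"al\"a, Shmerkin, Suomala and Wu. We also find tube-null planar self-similar sets with irrational rotations and dimension close to $2$, and Bedford--McMullen carpets that are not tube-null. This answers a question of those authors and a question of Chen and Fraser.
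\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k\le d-1$. A \emph{$k$-slab} $S$ of width $w(S)=w$ is the open $w$-neighbourhood of an affine subspace of $\R^d$ of codimension $k$. A set is \emph{$k$-null} if it has countable covers by $k$-slabs $S_i$ with $\sum_i w(S_i)^k$ arbitrarily small. For $k=d-1$ one speaks of \emph{tubes} and \emph{tube-null} sets.

Interest in these sets comes from the localisation problem for spherical Fourier means. By a theorem of Carbery, Soria and Vargas \cite{CSV}, for each tube-null subset of the unit ball there is an $L^2$ function that vanishes on the ball and whose means diverge on that subset. There are two basic tests. A set is $k$-null if it is a countable union of sets, each of which has a Lebesgue null orthogonal projection $P_V$ to some $k$-dimensional subspace $V$. It is not $k$-null if it carries a probability measure with $\mu(S)\le Cw(S)^k$ for all $k$-slabs. Shmerkin and Suomala \cite{SS} verified the second test for random fractals, and Harangi \cite{Harangi} verified the first for the Koch curve.

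Py\"or\"al\"a, Shmerkin, Suomala and Wu \cite[Theorem 1.1]{PSSW} proved that a proper closed subset of the torus invariant under $x\mapsto Nx$ is a finite union of sets, each of which projects to a set of dimension less than $1$ on some line. In particular it is tube-null. O'Regan \cite{ORegan} gave a shorter proof and an extension to graph-directed sets with finitely many lattice symmetries, and Algom \cite{Algom} constructed $\times N$-invariant measures with $\mu(S)\le Cw(S)^s$ in the plane for each $s<1$. All of this concerns scalar matrices. For diagonal matrices, Chen \cite[Question 7.9]{Chen} and Fraser \cite[Question 8.5]{Fraser} asked whether every Bedford--McMullen carpet other than the square is tube-null. For conformal ones, it is asked in \cite[\S5.2]{PSSW} whether planar self-similar sets of dimension greater than $1$ with an infinite rotation group always fail to be tube-null. Absolute continuity of all projections was recently proved for some self-similar and self-affine measures \cite{JS,ARW}, but those results need several different linear parts.

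Here we treat all integer matrices. Write $T_A$ for the map induced by a $d\times d$ integer matrix $A$ on $\T^d=\R^d/\Z^d$, which we identify with $[0,1)^d$ when we project or cover. A set $K$ is \emph{invariant} if $T_AK\subset K$. We call $A$ \emph{ergodic} if no eigenvalue is zero or a root of unity; then all powers of $T_A$ are ergodic for Lebesgue measure. Let $W^u$ be the unstable subspace of $A$. Let $b(\rho)$ be the size of the largest complex Jordan block whose eigenvalue has modulus $\rho$, with $b(\rho)=0$ if there is none. Put
\begin{gather*}
\kappa^*=\min_{q\ge1}\ \deg\big(\text{minimal polynomial of }A^q|_{W^u}\big),\\
\kappa=\sum_{\rho>1}b(\rho),\qquad \kappa^+=\kappa+\max\{b(1)-1,0\}.
\end{gather*}
If $A$ is diagonalisable over $\mathbb C$, then $\kappa=\kappa^+$ counts the distinct moduli of the eigenvalues outside the unit circle, and $\kappa^*$ counts these eigenvalues up to multiplication by roots of unity.

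Our first theorem gives the exact range in which the theorem of \cite{PSSW} holds. That theorem is the case $A=NI$, $k=\kappa^*=1$.

\begin{theorem}\label{thm:dim}
Let $A$ be ergodic and $1\le k\le d-1$.
\begin{enumerate}
\item[(i)] If $k\ge\kappa^*$, then for every closed invariant $K\subsetneq\T^d$ there are $c<k$ and a finite family $\mathcal V$ of $k$-dimensional subspaces such that $K=\bigcup_{V\in\mathcal V}E_V$ with $\dimh P_VE_V\le c$.
\item[(ii)] If $k<\kappa^*$, then some closed invariant $K\subsetneq\T^d$ carries a probability measure $\mu$ such that $\mu(S)\le C_\varepsilon w(S)^{k-\varepsilon}$ for all $k$-slabs $S$ and all $0<\varepsilon<1$.
\end{enumerate}
\end{theorem}

In case (ii), every set of positive $\mu$-measure has all its $k$-dimensional projections of dimension $k$, so not even a countable decomposition as in (i) exists. Nullity, however, can persist without any drop in dimension.

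\begin{theorem}\label{thm:null}
Let $A$ be ergodic and $1\le k\le d-1$.
\begin{enumerate}
\item[(i)] If $k\ge\kappa^+$, then every closed invariant $K\subsetneq\T^d$ is a finite union of sets, each of which has a Lebesgue null projection to some $k$-dimensional subspace. In particular, $K$ is $k$-null.
\item[(ii)] If $k<\kappa$, then some closed invariant $K\subsetneq\T^d$ carries a probability measure $\mu$ such that $\mu(S)\le Cw(S)^k$ for all $k$-slabs $S$. In particular, $K$ is not $k$-null.
\end{enumerate}
\end{theorem}

The two cases are complementary unless $A$ has a non-trivial Jordan block on the unit circle. For such matrices some values $k<d-1$ may remain undecided; see \S\ref{ss:left}. For tubes the classification is complete.

\begin{corollary}\label{cor:tubes}
For a $d\times d$ integer matrix $A$, $d\ge2$, the following are equivalent.
\begin{enumerate}
\item Every closed invariant set $K\subsetneq\T^d$ is tube-null.
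\item $A$ is ergodic, and it has either an eigenvalue of modulus at most $1$, or two linearly independent complex eigenvectors whose eigenvalues have the same modulus.
\end{enumerate}
\end{corollary}

Indeed, for ergodic $A$ we have $\kappa^+\le d-1$ if (2) holds and $\kappa=d$ otherwise. If $A$ is not ergodic, some $\xi\in\Z^d\setminus\{0\}$ has a finite orbit under the transpose $A^\top$. The points $x$ with $\dist(\xi\cdot A^nx,\Z)\le1/4$ for all $n\ge0$ then form a proper closed invariant set with non-empty interior.

Multiplication by $n+i$ on $\mathbb C/\Z[i]$, where $n\ge2$, has $\kappa^+=1$ and $\kappa^*=2$. This gives a negative answer to the question from \cite{PSSW}; the details are in \S\ref{ss:rot}.

\begin{corollary}\label{cor:rot}
For $n\ge2$, the attractor of the maps $z\mapsto(z+j)/(n+i)$, $j=1,\dots,n^2$, is tube-null. These maps generate an infinite rotation group, and the attractor has dimension $2\log(n^2)/\log(n^2+1)>1$.
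\end{corollary}

For diagonal matrices we can exhibit the sets in Theorem \ref{thm:null}(ii) explicitly. Let $2\le m<n$ and $\Gamma\subset\{0,\dots,m-1\}\times\{0,\dots,n-1\}$. The Bedford--McMullen carpet $K_\Gamma$ is the attractor of the maps $(x,y)\mapsto((x+a)/m,(y+b)/n)$, $(a,b)\in\Gamma$. Call a probability vector $p$ on $\Gamma$ \emph{balanced} if each of the $m$ columns has mass $1/m$ and each of the $n$ rows has mass $1/n$.

\begin{proposition}\label{prop:BM}
If $\Gamma$ has no balanced vector, then $K_\Gamma$ is tube-null. If it has a balanced vector with $\max p<1/n$, then the associated self-affine measure satisfies $\mu(S)\le Cw(S)$ for all tubes, and $K_\Gamma$ is not tube-null. The latter happens whenever $3\le m<n$ and $\Gamma$ omits exactly one cell.
\end{proposition}

This answers the question of Chen and Fraser in the negative.

We now outline the proofs. A trigonometric polynomial of mean zero is positive on $K$, as in \cite[\S5.3]{PSSW}. Hence each $x\in K$ correlates with the frequencies $(A^\top)^{n_j}\xi$ for one of finitely many $\xi$, along any sequence $(n_j)$ we like. This is the classical argument for Rajchman's $H$-sets \cite{Zygmund}. If these frequencies stay near a subspace $V$, the correlation forces $P_Vx$ into a small set. Irrational rotations are handled by choosing $V$ and $(n_j)$ by Baire category, a device used by Nazarov, Peres and Shmerkin \cite{NPS} and Rapaport \cite{Rapaport} to produce singular projections of particular measures.

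For the converse statements we run a random walk that avoids a small ball. At each step we correct its law by a signed measure whose projections along finitely many eigendirections vanish. Such measures are the switching components of tomography \cite{Lorentz}. As in \cite{SS}, we then control integrals over lines one scale at a time. Without rotations, every line spends most scales close to an eigendirection, and the errors are summable. With rotations, we use a submultiplicative inequality in the spirit of \cite{NPS} and average over the rotation group.

Section \ref{sec:prel} collects some elementary tools. Section \ref{sec:cover} proves part (i) of both theorems, and Section \ref{sec:measure} proves part (ii). Section \ref{sec:rems} contains the proofs of Proposition \ref{prop:BM} and Corollary \ref{cor:rot}, a quantitative bound, and the cases left open.

\section{Preliminaries}\label{sec:prel}

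We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on data that have been fixed. Balls are closed, logarithms are natural, and the dot product is extended bilinearly to complex vectors. We use the same letter for a measure and its density, and $L\mu$ is the push-forward of $\mu$ by $L$.

Let $A$ be invertible. Let $U$ act as the scalar $\lambda/|\lambda|$ on the generalised eigenspace of each eigenvalue $\lambda$, and write $A=UH$. Both $U$ and $H$ are real polynomials in $A$. The matrix $H$ has the same Jordan blocks as $A$, with $\lambda$ replaced by $|\lambda|$. Thus \emph{$\kappa$ is the degree of the minimal polynomial of $H|_{W^u}$}.

The closure $G$ of $\{U^n:n\ge0\}$ is a compact abelian group, in which every tail of the sequence $(U^n)$ is dense. Evaluation at $U$ identifies its dual with the multiplicative group generated by the numbers $\lambda/|\lambda|$. After $A$ is replaced by a suitable power, this group is torsion-free, so $G$ is a torus (possibly trivial). Passing to further powers then does not change $G$.

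The first lemma is the usual Riesz product estimate.

\begin{lemma}\label{lem:riesz}
Let $V$ be a Euclidean space, and let $\eta_1,\dots,\eta_J\in V$ satisfy $|\eta_1|\ge1$ and $|\eta_{j+1}|\ge3|\eta_j|$. For $0<a\le1$ and any $\theta_j\in\R$, the set
\[
\Big\{y\in V:\ |y|\le R,\ \sum_{j\le J}\cos(2\pi\eta_j\cdot y+\theta_j)\ge aJ\Big\}
\]
has Lebesgue measure at most $Ce^{-a^2J/4}$, where $C=C(R,\dim V)$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $B(0,R)$ and $\spt\widehat\chi\subset B(0,1/4)$. Every non-trivial combination of the $\eta_j$ with coefficients $0,\pm1$ has norm at least $1/2$. Hence
\[
\int\chi(y)\prod_{j\le J}\Big(1+\frac a2\cos(2\pi\eta_j\cdot y+\theta_j)\Big)\,dy=\int\chi .
\]
The product is non-negative. Since $1+t\ge e^{t-t^2}$ for $|t|\le1/2$, it is at least $e^{a^2J/4}$ on the set in question.
\end{proof}

\begin{lemma}\label{lem:angle}
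Let $L$ be a linear map of a $D$-dimensional Euclidean space, all of whose eigenvalues are positive. Then for every $v\ne0$,
\[
\sum_{n\ge0}\angle(L^nv,L^{n+1}v)\le\pi(D-1).
\]
\end{lemma}

\begin{proof}
Let $u$ be a uniformly random unit vector. The sequence $u\cdot L^nv$ is the restriction to the integers of a function $\sum_\rho p_\rho(t)\rho^t$, where the $p_\rho$ are real polynomials with $\sum_\rho(\deg p_\rho+1)\le D$. Almost surely this function is non-zero, and then it has at most $D-1$ real zeros by Rolle's theorem. The probability of a sign change between $n$ and $n+1$ is $\angle(L^nv,L^{n+1}v)/\pi$. Sum over $n$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\mathcal X$ be a finite set of characters of a torus $G$. There are $C>0$ and $0<c_0\le1$ such that, for all non-zero $f=\sum_{\chi\in\mathcal X}a_\chi\chi$ and $t>0$, the set $\{|f|\le t\max|a_\chi|\}$ has Haar measure at most $Ct^{c_0}$.
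\end{lemma}

\begin{proof}
On the circle, $|f|$ is the modulus of a polynomial of bounded degree with roots $z_i$. It is comparable to $\max|a_\chi|\prod_i|z-z_i|/(1+|z_i|)$, which gives the claim. In general, expand $f$ in the last variable. By induction, one of the coefficients exceeds $t^{1/2}\max|a_\chi|$ outside a set of measure $O(t^{c})$ in the other variables, for some $c>0$. Now apply the one-variable case.
\end{proof}

\section{Coverings from lacunary frequencies}\label{sec:cover}

In this section $A$ is ergodic and $K$ is a closed invariant set that misses a ball of radius $r<1/2$ in $\T^d$.

\begin{lemma}\label{lem:split}
There are a finite set $F\subset\Z^d\setminus\{0\}$, phases $\theta_\xi$, and a number $a$ with $c_dr^d\le a\le1$, such that the following holds. For every sequence $n_1<n_2<\cdots$ of non-negative integers, $K=\bigcup_{\xi\in F}E_\xi$, where $E_\xi$ is the set of $x\in K$ such that
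\begin{equation}\label{eq:corr}
\sum_{j\le J}\cos\big(2\pi(A^\top)^{n_j}\xi\cdot x+\theta_\xi\big)\ge2aJ
\end{equation}
for infinitely many $J$.
\end{lemma}

\begin{proof}
Rescale a fixed smooth bump to get a real function $\phi$ of integral $1$, supported in the omitted ball, with $\sum_\xi|\widehat\phi(\xi)|\le C_dr^{-d}$. The function $1-\phi$ has mean zero and equals $1$ on $K$. Truncating its Fourier series gives $F$ and $\theta_\xi$ with
\[
\sum_{\xi\in F}|\widehat\phi(\xi)|\cos(2\pi\xi\cdot x+\theta_\xi)\ge\tfrac12\qquad(x\in K).
\]
Put $a=(4\sum_{\xi\in F}|\widehat\phi(\xi)|)^{-1}$. Summing the inequality over the points $T_A^{n_j}x$, $j\le J$, shows that for each $J$ some $\xi\in F$ satisfies \eqref{eq:corr}. One $\xi$ occurs for infinitely many $J$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $\xi\in F$ and let $V$ be a $k$-dimensional subspace. Suppose that $(A^\top)^{n_j}\xi=\eta_j+\zeta_j$, where
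\[
\eta_j\in V,\qquad|\eta_1|\ge1,\qquad|\eta_{j+1}|\ge3|\eta_j|,\qquad|\zeta_j|\lesssim j^d.
\]
Then $P_VE_\xi$ is Lebesgue null in $V$. If also $|\eta_j|\lesssim\Lambda^j$, then
\[
\dimh P_VE_\xi\le k-\frac{a^2}{4\log\Lambda}.
\]
\end{proposition}

\begin{proof}
Let $E^J$ be the set of $x\in[0,1)^d$ satisfying \eqref{eq:corr}. Fix a small $\varepsilon>0$ and cover $[0,1)^d$ by $O(J^{d^2})$ balls $B(x_i,\varepsilon J^{-d})$. Suppose that $x\in E^J$ lies in the $i$th ball and that $y\in V$ has $|y-P_Vx|\le\varepsilon/|\eta_J|$. For $j\le J$, the numbers $(\eta_j+\zeta_j)\cdot x$ and $\eta_j\cdot y+\zeta_j\cdot x_i$ differ by $O(\varepsilon)$. So if $\varepsilon$ is small enough, independently of $J$, then
\[
\sum_{j\le J}\cos(2\pi\eta_j\cdot y+2\pi\zeta_j\cdot x_i+\theta_\xi)\ge aJ .
\]
By Lemma \ref{lem:riesz}, the $\varepsilon/|\eta_J|$-neighbourhood of $P_VE^J$ has measure $\lesssim J^{d^2}e^{-a^2J/4}$. Since $P_VE_\xi\subset\limsup_JP_VE^J$, the first claim follows from the Borel--Cantelli lemma. Under the extra hypothesis, $P_VE^J$ is covered by $O(J^{d^2}e^{-a^2J/4}\Lambda^{kJ})$ balls of radius $\Lambda^{-J}$, which gives the second claim.
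\end{proof}

Write $\xi=\xi^u+\xi^c+\xi^s$ according to the unstable, central and stable subspaces of $A^\top$. If $\xi\in\Z^d\setminus\{0\}$, then $\xi^u\ne0$. Otherwise the orbit of $\xi$ would span a rational invariant subspace on which all eigenvalues have modulus in $(0,1]$, and they would be roots of unity by Kronecker's theorem.

\begin{proof}[Proof of Theorem \ref{thm:dim}(i)]
Let $q_0$ attain the minimum in the definition of $\kappa^*$. Choose a multiple $q$ of $q_0$ such that $(A^\top)^q$ expands all vectors of its unstable subspace by a factor at least $3$. Put $n_j=q(j+j_0)$ with $j_0$ large, and for $\xi\in F$ put
\[
\eta_j=(A^\top)^{n_j}\xi^u,\qquad\zeta_j=(A^\top)^{n_j}(\xi^c+\xi^s).
\]
The $\eta_j$ span a space of dimension at most $\kappa^*\le k$, and $|\zeta_j|\lesssim j^d$. Apply Proposition \ref{prop:cover} with $\Lambda=\|A^q\|$ to each $\xi\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}(i)]
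For every $N$, the set
\[
\bigcup_{n\ge N}\{g\in G:\|g-U^n\|<\|H\|^{-n}\}
\]
is open and dense in $G$. By Baire's theorem, there is $g\in G$ such that $\|g-U^n\|<\|H\|^{-n}$ for all $n$ in an infinite set $\mathcal N$. For $n\in\mathcal N$ and $\xi\in F$ we get
\[
(A^\top)^n\xi=g^\top(H^\top)^n\xi+O(1)=g^\top\Big((H^\top)^n\xi^u+\big((H^\top)^n-I\big)\xi^c\Big)+O(1).
\]
The vectors $(H^\top)^n\xi^u$ span a space of dimension at most $\kappa$. The vectors $((H^\top)^n-I)\xi^c$ lie in the span of the $(H^\top-I)^i\xi^c$ with $1\le i<b(1)$. So the main terms lie in a subspace of dimension at most $\kappa^+\le k$ that does not depend on $n$. Their norms tend to infinity because $\xi^u\ne0$. A sufficiently sparse sequence $(n_j)$ in $\mathcal N$ therefore satisfies the hypotheses of the first part of Proposition \ref{prop:cover} for all $\xi\in F$ at once.
\end{proof}

\section{Measures that give small mass to every slab}\label{sec:measure}

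\subsection{A random walk that avoids a ball}
In proving Theorems \ref{thm:dim}(ii) and \ref{thm:null}(ii), we may replace $A$ by a power. Indeed, a proper closed $T_A^q$-invariant set $K_0$ is Lebesgue null by ergodicity, so $\bigcup_{0\le j<q}T_A^jK_0$ is a proper closed $T_A$-invariant set containing it.

Every linear map has a cyclic subspace whose dimension is the degree of its minimal polynomial. We use this to choose a subspace $W\subset W^u$ of dimension $D>k$, a linear map $L$ of $W$, and a matrix $Q$.

\smallskip
\noindent\emph{Case I} (Theorem \ref{thm:null}(ii)). Let $W$ be cyclic for $H$ with $D=\kappa$. Put $L=H|_W$ and $Q=U$.

\smallskip
\noindent\emph{Case II} (Theorem \ref{thm:dim}(ii)). Pass to a power of $A$ for which $G$ is a torus. Let $W$ be cyclic for $A$ with $D\ge\kappa^*$. Put $L=A|_W$ and $Q=I$.

\smallskip
In both cases $A^ny=Q^nL^ny$ for $y\in W$, and $\sup_{n\in\Z}\|Q^n\|<\infty$. Each eigenspace of $L$ is spanned by a single complex vector $e_\lambda$, which we take real if $\lambda$ is real. No ratio of distinct eigenvalues of $L$ is a root of unity, so all powers of $L$ have the same eigenspaces.

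Let $\gamma$ be the convolution, over all eigenvalues $\lambda$ of $L$, of the measures $(\delta_0-\delta_{\operatorname{Re}e_\lambda})^{*D}$. Its Fourier transform is a product of non-zero analytic functions, so we can normalise $\gamma$ to have total variation $1$. It is finitely supported, has total mass $0$, and satisfies
\begin{equation}\label{eq:ghost}
|\widehat\gamma(\xi)|\lesssim\min_\lambda\ \min\{1,|\xi\cdot e_\lambda|\}^D\qquad(\xi\in W).
\end{equation}
For $|t|\le1$, the measure $|\gamma|+t\gamma$ is a probability measure.

Take the $e_\lambda$ so short that $Q^n\spt\gamma\subset B(0,1/4)$ for all $n$. There is then $\delta>0$ such that, for each $n$, the balls $B(-Q^nz,3\delta)$, $z\in\spt\gamma$, are disjoint in $\T^d$. Choose smooth functions $s_n\colon\T^d\to[-1,1]$ with
\[
s_n=-\sgn\gamma(\{z\})\quad\text{on }B(-Q^nz,3\delta),\qquad z\in\spt\gamma.
\]
In Case II we take $s_n=s$ independent of $n$. Choose also a smooth probability density $\varphi$ on $W$ such that $|Q^ny|\le\delta$ for all $y\in\spt\varphi$ and all $n$.

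Now replace $A,L,Q,s_n$ by $A^q,L^q,Q^q,s_{qn}$ for a large $q$, keeping $\gamma,\delta,\varphi$ fixed. We take $q$ so large that $\|L^{-1}\|\le1/2$ and
\begin{equation}\label{eq:tail}
\Big|Q^n\sum_{j\ge1}L^{-j}y_j\Big|\le\delta\quad\text{for all $n$ and all }y_j\in\spt\gamma+\spt\varphi.
\end{equation}
One more largeness condition on $q$ is imposed in Lemma \ref{lem:average}.

Given $x\in\R^d$, define a Markov process by $X_0=x$ and $X_{n+1}=X_n+L^{-n}Y_n$, where $Y_n\in W$ has conditional law
\[
\big(|\gamma|+s_n(A^nX_n)\gamma\big)*\varphi .
\]
Let $X=\lim_nX_n$, and let $\mu^x$ be the law of $X-x$, a measure on $W$.

\begin{lemma}\label{lem:avoid}
Almost surely, $X\bmod1$ belongs to the proper closed invariant set
\[
K=\{y\in\T^d:\dist(A^ny,\Z^d)\ge\delta\text{ for all }n\ge0\}.
\]
\end{lemma}

\begin{proof}
If $z\in\spt\gamma$ and $\dist(A^nX_n+Q^nz,\Z^d)\le3\delta$, then $|\gamma|+s_n(A^nX_n)\gamma$ gives $z$ zero mass. So $A^nX_{n+1}=A^nX_n+Q^nY_n$ is at distance at least $2\delta$ from $\Z^d$. By \eqref{eq:tail}, $|A^nX-A^nX_{n+1}|\le\delta$.
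\end{proof}

\subsection{Comparing scales}
Let $\psi$ be the law of $\sum_{j\ge0}L^{-j}Y_j'$, where the $Y_j'$ are independent with law $|\gamma|*\varphi$. It has a smooth density, and $\psi=|\gamma|*\varphi*L^{-1}\psi$. Let $\nu_n^x$ be the law of $X_n-x$, and put
\[
\mu_n^x=\nu_n^x*L^{-n}\psi,\qquad h=\gamma*\varphi*L^{-1}\psi .
\]
All these measures, and $\mu^x$, are supported in a fixed ball $B(0,R)$ with $R\ge1$. From the definitions,
\begin{equation}\label{eq:diff}
\mu_{n+1}^x-\mu_n^x=\E\big[s_n(A^nX_n)\,(L^{-n}h)(\,\cdot-X_n+x)\big].
\end{equation}

For $v\in W\setminus\{0\}$ and a smooth compactly supported $f$ on $W$, let $\|f\|_v$ be the supremum of $|\int_\ell f|$ over the lines $\ell\subset W$ parallel to $v$. This is the supremum norm of the projection of $f$ to $v^\perp\subset W$, so Fourier inversion gives
\begin{equation}\label{eq:slice}
\|f\|_v\le\int_{v^\perp}|\widehat f|.
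\end{equation}
Put $M_n(v)=\sup_x\|\mu_n^x\|_v$ and $M_n=\sup_vM_n(v)$. For fixed $n$, the densities $\mu_n^x$ are uniformly Lipschitz. Hence $M_n(v)$ is a continuous positive function on the unit sphere of $W$.

Suppose that $R2^{-n}\le w$. Then $|X-X_n|\le w$, and $L^{-n}\psi$ is supported in $B(0,w)$. Thus the $\mu^x$-mass of a tube $S\subset W$ of width $w$ is at most the $\mu_n^x$-mass of the concentric tube of width $3w$, and
\begin{equation}\label{eq:tube}
\mu^x(S)\lesssim M_nw^{D-1}.
\end{equation}

\begin{lemma}\label{lem:compare}
There is $C_1\ge1$ such that for all $n\ge0$ and $v\neq0$,
\begin{equation}\label{eq:one}
M_{n+1}(v)\le\big(1+C_1\|h\|_{L^nv}\big)M_n(v).
\end{equation}
In Case II we also have, for all $l\ge1$,
\begin{equation}\label{eq:many}
M_{n+l}(v)\le C_1M_l(L^nv)M_n(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $v'=L^nv$. Let $f$ be a function depending on $X_n$, supported in $B(0,R)$, with $\|f\|_{v'}\le\beta$. We claim that
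\[
\big\|\E[(L^{-n}f)(\,\cdot-X_n+x)]\big\|_v\le C_1\beta\|\mu_n^x\|_v .
\]
Pushing forward by $L^n$ and replacing $v$ by $v'$ multiplies both sides by the same factor. Let $\sigma$ be the projection of $L^n\nu_n^x$ to $(v')^\perp$. After the push-forward, the left side is at most $\beta\sup_y\sigma(B(y,R))$. The projection of $L^n\mu_n^x$ is the convolution of $\sigma$ with a probability measure on $B(0,R)$, so it gives $B(y,2R)$ mass at least $\sigma(B(y,R))$. Hence $\sigma(B(y,R))\le C_1\|L^n\mu_n^x\|_{v'}$, where $C_1$ depends only on $R$ and $D$. This proves the claim.

Taking $f=s_n(A^nX_n)h$ and using \eqref{eq:diff} gives \eqref{eq:one}. In Case II, conditionally on $X_n$, the process $(A^nX_{n+j})_{j\ge0}$ is our process started at $A^nX_n$. So $f=\mu_l^{A^nX_n}$ turns the expectation into $\mu^x_{n+l}$, which gives \eqref{eq:many}.
\end{proof}

\subsection{The case without rotations}

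\begin{proposition}\label{prop:I}
In Case I, $\mu^x(S)\lesssim w(S)^{D-1}$ for all $x$ and all tubes $S\subset W$.
\end{proposition}

\begin{proof}
Let $|v|=1$ and $\alpha=\angle(v,Lv)$. Then $Lv=tv+O(\alpha)$ with $t=Lv\cdot v$. If $p$ is the characteristic polynomial of $L$, then $0=p(L)v=p(t)v+O(\alpha)$. Thus $|t-\lambda|\lesssim\alpha^{1/D}$ for some eigenvalue $\lambda$, and so $|(L-\lambda)v|\lesssim\alpha^{1/D}$. The kernel of $L-\lambda$ is $\R e_\lambda$, so the angle between the lines $\R v$ and $\R e_\lambda$ is $O(\alpha^{1/D})$. For $\xi\in v^\perp$, \eqref{eq:ghost} now gives $|\widehat\gamma(\xi)|\lesssim\alpha|\xi|^D$. By \eqref{eq:slice},
\[
\|h\|_v\le\int_{v^\perp}|\widehat\gamma\,\widehat\varphi|\lesssim\angle(v,Lv).
\]
Inequality \eqref{eq:one} and Lemma \ref{lem:angle} show that $\sup_nM_n<\infty$. Apply \eqref{eq:tube}.
\end{proof}

\subsection{Averaging over rotations}
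In Case II the space $W$ is invariant under $H$ and $G$. We write $dg$ for Haar measure on $G$.

\begin{lemma}\label{lem:average}
In Case II, if $q$ is large enough, there is $C_2\ge1$ such that
\[
\int_GM_l(gv)\,dg\le C_2
\]
for all $l\ge1$ and all unit eigenvectors $v\in W$ of $H$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the smallest modulus of an eigenvalue of $L$. Put
\[
\Sigma=1+\sum_{m\in\Z^d}|\widehat s(m)|,\qquad\omega(\xi)=\min_\lambda|\xi\cdot e_\lambda|.
\]
Let $\chi_\lambda$ be the character of $G$ defined by $ge_\lambda=\chi_\lambda(g)e_\lambda$, and let $c_0$ be given by Lemma \ref{lem:small} for these characters. Neither $\Sigma$ nor $c_0$ depends on $q$, so we may assume that
\begin{equation}\label{eq:q}
\Lambda^{c_0/4}\ge2\Sigma.
\end{equation}

Define a measure of mass $\Sigma$ on $W$ by
\[
\tau_n=\delta_0+\sum_m|\widehat s(m)|\,\delta_{P_W(A^\top)^nm}.
\]
Expand $s(A^nX_n)$ in its Fourier series. The definition of the process and \eqref{eq:diff} give
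\begin{gather*}
|\widehat{\nu_1^x}|\le|\widehat\varphi|,\qquad|\widehat{\nu^x_{n+1}}|\le|\widehat{\nu^x_n}|*\tau_n,\\
|\widehat{\mu^x_{n+1}}-\widehat{\mu^x_n}|(\xi)\le\big|\widehat\gamma\big((L^{-n})^\top\xi\big)\big|\,\big(|\widehat{\nu_n^x}|*\tau_n\big)(\xi).
\end{gather*}
Since $(L^{-n})^\top\xi\cdot e_\lambda=\lambda^{-n}\xi\cdot e_\lambda$, it follows from \eqref{eq:ghost} that for $n\ge1$,
\[
|\widehat{\mu^x_{n+1}}-\widehat{\mu^x_n}|(\xi)\lesssim\min\{1,\Lambda^{-n}\omega(\xi)\}\,\big(|\widehat\varphi|*\tau_1*\dots*\tau_n\big)(\xi).
\]
The right side does not depend on $x$. By \eqref{eq:slice},
\begin{equation}\label{eq:sum}
\int_G\sup_x\|\mu_{n+1}^x-\mu_n^x\|_{gv}\,dg\lesssim\Sigma^n\sup_{\eta\in W}I_n(\eta),
\end{equation}
where
\[
I_n(\eta)=\int_G\int_{(gv)^\perp}\min\{1,\Lambda^{-n}\omega(\xi)\}\,|\widehat\varphi(\xi-\eta)|\,d\xi\,dg .
\]

If $\omega(\eta)\le\Lambda^{n/2}$, then $\omega(\xi)\lesssim\Lambda^{n/2}(1+|\xi-\eta|)$. The rapid decay of $\widehat\varphi$ gives $I_n(\eta)\lesssim\Lambda^{-n/2}$.

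Suppose that $\omega(\eta)>\Lambda^{n/2}$. The same decay bounds the inner integral by a constant times $(1+|\eta\cdot gv|)^{-1}$. If $Hv=\rho v$, then $v=\sum_{|\lambda|=\rho}a_\lambda e_\lambda$ with $\max|a_\lambda|\gtrsim1$, and
\[
\eta\cdot gv=\sum_{|\lambda|=\rho}a_\lambda(\eta\cdot e_\lambda)\chi_\lambda(g).
\]
These characters are distinct, because $\chi_\lambda(U)=\lambda/\rho$. The largest coefficient has modulus $\gtrsim\Lambda^{n/2}$. By Lemma \ref{lem:small}, $|\eta\cdot gv|\ge\Lambda^{n/4}$ outside a set of measure $O(\Lambda^{-c_0n/4})$.

In both cases $I_n(\eta)\lesssim\Lambda^{-c_0n/4}$. By \eqref{eq:q}, the right side of \eqref{eq:sum} is $O(2^{-n})$. Sum over $1\le n<l$ and use $M_1<\infty$.
\end{proof}

\begin{proposition}\label{prop:II}
In Case II, $\mu^x(S)\le C_\varepsilon w(S)^{D-1-\varepsilon}$ for all $x$, all $0<\varepsilon<1$ and all tubes $S\subset W$.
\end{proposition}

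\begin{proof}
Fix $l\ge1$, and let linear maps act on the unit sphere of $W$ by normalisation. Choose unit vectors $v_N$ with $M_{Nl}(v_N)=M_{Nl}$, and let $\theta_N=\frac1N\sum_{0\le i<N}\delta_{L^{il}v_N}$. Iterating \eqref{eq:many} gives
\[
\frac1N\log M_{Nl}\le\frac1N\log M_0+\log C_1+\int\log M_l(v)\,d\theta_N(v).
\]
Let $\theta$ be any weak$^*$ accumulation point of $(\theta_N)$. It is $L^l$-invariant. Since the maps $U^{\pm n}$ are uniformly bounded,
\[
\angle(L^nv,HL^nv)\lesssim\angle(H^nv,H^{n+1}v).
\]
Lemma \ref{lem:angle}, applied to $H|_W$, gives $\int\angle(v,Hv)\,d\theta_N(v)\lesssim1/N$. So $\theta$ is carried by the unit eigenvectors of $H$. On these $L^l$ acts as $U^l$, whose powers are dense in $G$. Hence $\theta$ is $G$-invariant. By Jensen's inequality and Lemma \ref{lem:average},
\[
\int\log M_l(v)\,d\theta(v)=\iint\log M_l(gv)\,dg\,d\theta(v)\le\log C_2.
\]
As $\log M_l(\cdot)$ is continuous, we conclude that $M_{Nl}\le C(l)(2C_1C_2)^N$ for all $N$. For a tube of width $w\le1$, apply \eqref{eq:tube} with $n=Nl$ and $N=\lceil l^{-1}\log_2(R/w)\rceil$. This gives the claim with $\varepsilon=l^{-1}\log_2(2C_1C_2)$. The constants $C_1$ and $C_2$ do not depend on $l$, so $\varepsilon$ can be made arbitrarily small.
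\end{proof}

\subsection{Conclusion of the proofs}
Let $x$ be uniformly distributed in the unit ball of $W^\perp$, with $x=0$ if $W=\R^d$, and let $\mu$ be the law of $X$. We show that $\mu(S)\lesssim w^{k-\varepsilon}$ for every $k$-slab $S\subset\R^d$ of width $w\le1$. Here $\varepsilon=0$ in Case I, and $\varepsilon\in(0,1)$ is arbitrary in Case II.

Let $V$ be the $k$-dimensional space normal to $S$. By the singular value decomposition of $P_W|_V$, there are an orthonormal basis $v_1,\dots,v_k$ of $V$ and an orthonormal basis $u_1,\dots,u_D$ of $W$ such that $v_i=c_iu_i+f_i$. Here $0\le c_i\le1$, and the $f_i\in W^\perp$ are mutually orthogonal with $|f_i|^2=1-c_i^2$. If $x+y\in S$ with $x\in W^\perp$, $y\in W$ and $|y|\le R$, then
\[
|f_i\cdot x+c_iu_i\cdot y-a_i|\le w\qquad(1\le i\le k),
\]
for numbers $a_i$ that depend only on $S$.

This first forces $|f_i\cdot x-a_i|\le w+Rc_i$. Using only the indices with $c_i\le1/2$, we see that such $x$ have probability $\lesssim\prod_{i\le k}(w+c_i)$. Next, for fixed $x$, each coordinate $u_i\cdot y$ with $i\le k$ is confined to an interval of length $\lesssim w/(w+c_i)$. The admissible $y$ are therefore covered by
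\[
O\Big(w^{-(D-1-k)}\prod_{i\le k}(w+c_i)^{-1}\Big)
\]
tubes in $W$ of width $w$ parallel to $u_D$. By Proposition \ref{prop:I} or \ref{prop:II}, their $\mu^x$-mass is $\lesssim w^{k-\varepsilon}\prod_{i\le k}(w+c_i)^{-1}$. Multiplying the two bounds gives $\mu(S)\lesssim w^{k-\varepsilon}$.

Since $\mu$ has compact support, its reduction modulo $1$ satisfies the same estimate. By Lemma \ref{lem:avoid}, this reduction is carried by $K$. This completes the proofs of Theorems \ref{thm:dim} and \ref{thm:null}. \qed

\section{Remarks and further results}\label{sec:rems}

\subsection{Bedford--McMullen carpets}
We prove Proposition \ref{prop:BM}. Suppose first that there is no balanced vector. By compactness, there is $\varepsilon>0$ such that every probability vector on $\Gamma$ has a marginal at distance at least $\varepsilon$ from the uniform one. So for each point of $K_\Gamma$ there is one coordinate whose first $J$ digits have frequencies $\varepsilon$-far from uniform for infinitely many $J$. In either base, the proportion of such words of length $J$ is exponentially small. Thus $K_\Gamma$ is a union of two sets, each with a coordinate projection of dimension less than $1$.

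Now let $p$ be balanced with $\tau:=n\max p<1$. A rectangle $Q$ of level $j$ has size $m^{-j}\times n^{-j}$, and we write $p_Q$ for the product of the weights of its digits. Let $\mu_j$ have density $p_Qm^jn^j$ on each such $Q$, so that $\mu_j\to\mu$ weakly. Both coordinate projections of $\mu$ are Lebesgue measure, so it suffices to consider lines that make an angle $\alpha\in(0,\pi/2)$ with the horizontal axis. Fix such a direction. Let $M_j$ be the supremum of $\int_\ell\mu_i$ over $i\le j$ and over lines $\ell$ in this direction. Put
\[
\theta_j=(n/m)^j\tan\alpha,\qquad t_j=\min\big\{j,\lfloor|\log\theta_j|/\log n\rfloor\big\}.
\]
We claim that
\begin{equation}\label{eq:BM}
M_{j+1}\le(1+C\tau^{t_j})M_j,\qquad C=C(m,n).
\end{equation}
Since $(\theta_j)$ is a geometric progression of ratio $n/m>1$, the sum $\sum_j\tau^{t_j}$ is bounded uniformly in $\alpha$. As $M_0\le\sqrt2$, the claim implies $\mu(S)\lesssim w(S)$.

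Write $t=t_j$ and $i=j-t$, and suppose that $\theta_j\ge1$. Then $n^t\le\theta_j$, and so $\theta_i\ge1$. Call a closed level $j$ rectangle $Q$ \emph{exceptional} if $\ell\cap Q$ meets a vertical line with abscissa in $m^{-j-1}\Z$. If $Q$ meets $\ell$ and is not exceptional, then $\ell$ crosses $Q$ from bottom to top within a single column. That column has weight $1/m$, so $Q$ contributes equally to $\int_\ell\mu_j$ and $\int_\ell\mu_{j+1}$. An exceptional $Q$ contributes at most $mn\,p_Qm^j/\sin\alpha$ to $\int_\ell\mu_{j+1}$.

If $Q'$ has level $i$, the segment $\ell\cap Q'$ has horizontal extent at most
\[
n^{-i}/\tan\alpha=m^{-j}n^t/\theta_j\le m^{-j}.
\]
Hence $Q'$ contains at most $4(m+1)$ exceptional rectangles $Q$, and each satisfies $p_Qm^j\le\tau^tp_{Q'}m^i$. Because $\theta_i\ge1$, all the $Q'$ that meet $\ell$ lie within distance $m^{-i}\sin\alpha+n^{-i}\cos\alpha\le2m^{-i}\sin\alpha$ of $\ell$. Their weights therefore add up to at most $4m^{-i}M_j\sin\alpha$. The total exceptional contribution is at most $16mn(m+1)\tau^tM_j$, which proves \eqref{eq:BM} in this case. If $\theta_j<1$, then $\theta_i<1$ and $m^t\le1/\theta_j$, and the same argument applies with the two coordinates interchanged.

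Finally, suppose that $3\le m<n$ and that one cell is omitted. Give weight $1/(n(m-1))$ to the other cells in its row, weight $1/(m(n-1))$ to the other cells in its column, and equal weights to the remaining cells. This vector is positive and balanced. Every row has at least two cells, so $\max p<1/n$. \qed

\begin{remark}
The condition $\max p<1/n$ cannot be dropped. Take $m=2$, $n=4$ and $\Gamma=\{(0,0),(1,1),(1,2),(0,3)\}$, for which the uniform vector is balanced. We show that $K_\Gamma$ is tube-null.

Let $a(b)$ be the column used in row $b$. On the rectangle with row digits $b_{J-1}\dots b_0$, the function $4^Jy-2^Jx$ is within $1$ of $\sum_l(4^lb_l-2^la(b_l))$. The blocks $10\dots0$ and $03\dots3$, placed in positions $2h,\dots,h$, both contribute $4^{2h}-4^h$ to this sum. Using $h=1,3,\dots,3^{r-1}$ and $J=3^r$, we obtain a set $\mathcal W$ of $2^r$ words whose rectangles lie in one strip of vertical thickness $2\cdot4^{-J}$.

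Cut the row digits of a point into words of length $J$. Points for which no word is in $\mathcal W$ have a null projection to the vertical axis. Points for which the first word in $\mathcal W$ follows a given prefix $u$ lie in one strip of vertical thickness $2\cdot4^{-J-|u|}$, while their heights fill a set of measure $2^r4^{-J-|u|}$. These sets of heights are essentially disjoint, so the thicknesses add up to at most $2^{1-r}$.
\end{remark}

\subsection{Self-similar sets with irrational rotations}\label{ss:rot}
Let $\beta\in\Z[i]$ with $|\beta|>1$, and let $\Gamma\subset\Z[i]$ with $0<\#\Gamma<|\beta|^2$. The attractor $K$ of the maps $z\mapsto(z+j)/\beta$, $j\in\Gamma$, satisfies $\beta K=K+\Gamma$. It follows that $K$ is Lebesgue null and that its image in $\mathbb C/\Z[i]$ is invariant under multiplication by $\beta$. This endomorphism has $\kappa^+=1$, so $K$ is tube-null by Theorem \ref{thm:null}(i).

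In Corollary \ref{cor:rot} we have $\beta=n+i$. The rotation has infinite order because $\beta/\bar\beta\notin\{\pm1,\pm i\}$. The integers $0,\dots,n^2$ form a complete residue system modulo $\beta$. The open set condition therefore holds \cite{Bandt}, and this gives the stated dimension. By \cite[\S5.2]{PSSW}, these sets have no covers by tubes with $\sum_iw(S_i)^s$ arbitrarily small when $s<1$. So they are tube-null although their tube dimension is $1$.

\subsection{Bounding the dimension drop}
In \cite{PSSW} the constant $c<1$ comes from a compactness argument. For $A=NI$ and $k=1$, the proof of Theorem \ref{thm:dim}(i) applies with $\Lambda=N$ if $N\ge3$ and $\Lambda=4$ if $N=2$. Thus, if $K$ misses a ball of radius $r$, one can take
\[
c=1-c_d'\,\frac{r^{2d}}{\log N},
\]
where $c_d'>0$ depends only on $d$. We do not claim that this is optimal.

\subsection{The remaining cases}\label{ss:left}
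Theorem \ref{thm:dim} and Corollary \ref{cor:tubes} leave no cases open. Our results do not decide whether all proper closed invariant sets are $k$-null when
\[
\kappa\le k<\min\{\kappa^+,\kappa^*\}.
\]
This range can be non-empty only if $A$ has a non-trivial Jordan block on the unit circle. It is therefore empty for hyperbolic matrices and for diagonalisable ones. It is also empty when $d\le7$, since an algebraic integer of modulus $1$ that is not a root of unity has degree at least $4$. Likewise, Proposition \ref{prop:BM} does not classify the carpets that have balanced vectors, all of which satisfy $\max p=1/n$.

\end{document}
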